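\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Drift Estimation for Unlabeled I.I.D. Paths]{Minimax Drift Estimation for Unlabeled I.I.D. Paths of Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffusion processes; Indistinguishable particles; Broken samples; Nadaraya-Watson estimator; Fisher information.}

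\begin{abstract}
We estimate the drift of a stationary diffusion on the torus of dimension $d\ge 2$ from $n+1$ equally spaced snapshots of $N$ independent copies which cannot be told apart. For $\beta$-H\"older drifts, a Nadaraya-Watson estimator summing over all pairs of particles has squared risk of order $(N\wedge n^{d/2})^{-2\beta/(2\beta+d)}$. It requires neither tracking nor knowledge of the diffusivity. A bound on the Fisher information, uniform in $N$, shows that this rate is minimax. The two bounds agree up to constants, except for $N$ between $n^{d/2}$ and a multiple of $n^{d/2}\log n$, where they agree up to a logarithmic factor. The corresponding rate for the diffusivity is also obtained.
\end{abstract}
\maketitle
\noindent\textbf{MSC2020 subject classifications.} 62G05; 62M05; 62C20.

\section{Introduction}

Let $X$ be the stationary solution, on the torus $\T^d=\R^d/\Z^d$ with $d\ge 2$, of
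\begin{equation}\label{sde}
X_t=X_0+\int_0^tb(X_s)ds+\sigma W_t\ ;\quad t\in[0,1],
\end{equation}
where $W$ is a $d$-dimensional Brownian motion, and both $b:\T^d\to\R^d$ and $\sigma>0$ are unknown.

The nonparametric estimation of a drift from independent copies $X^1,\dots,X^N$ of a diffusion is now well understood (see Comte and Genon-Catalot \cite{CGC}, Denis et al. \cite{DDM}, Della Maestra and Hoffmann \cite{DMH}, Marie and Rosier \cite{MR}). The usual estimators are built on the increments of each copy. A camera filming identical tracers in a fluid does not record these increments. It only records the snapshots
\begin{equation}\label{data}
\nu_k:=\sum_{i=1}^N\delta_{X_{t_k}^i}\quad\text{with}\quad t_k:=\frac kn\ ;\quad k\in\{0,\dots,n\}.
\end{equation}
When the displacement $n^{-1/2}$ between two snapshots exceeds the distance $N^{-1/d}$ between neighboring particles, the paths can no longer be reconstructed. Chertkov et al. \cite{CKKVZ} raised the problem of inferring the flow and the diffusivity when tracking is ambiguous. The likelihood is a product of permanents, which they approximate by belief propagation in a parametric model. To our knowledge, the accuracy that can be reached from (\ref{data}), as a function of $N$ and $n$, has remained unknown.

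We show that the data are worth
\[
N_*:=N\wedge n^{d/2}
\]
labeled paths. Precisely, over a H\"older ball of any order $\beta>0$,
\begin{equation}\label{main}
\inf_{\widehat b}\sup_{b,\sigma}\E(\|\widehat b-b\|_2^2)\asymp N_*^{-\frac{2\beta}{2\beta+d}},
\end{equation}
and for $\beta\ge d/2$ the minimax squared error on $\sigma$ is of order $1/(nN_*)$. The upper bounds hold for all $N$ and $n$. The lower bounds hold as written if $N\le n^{d/2}$ or $N\ge\mathfrak c_0n^{d/2}\log(2n)$, where $\mathfrak c_0$ is a constant. In the remaining window they lose at most a factor $\log(2n)$.

For gradient drifts, we use an identity of Marie and Rosier. In dimension one, they apply It\^o's formula to a primitive of the kernel, and so remove the stochastic integral from the numerator of their Nadaraya-Watson estimator (see \cite{MR}, Lemma A.4). They need this for concentration inequalities. We use it because it also removes the labels: for any smooth $u$ and $s<t$,
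\begin{equation}\label{ito}
\sum_{i=1}^N\int_s^t\nabla u(X_r^i)\cdot dX_r^i
=\sum_{i=1}^Nu(X_t^i)-\sum_{i=1}^Nu(X_s^i)-\frac{\sigma^2}{2}\int_s^t\sum_{i=1}^N\Delta u(X_r^i)dr,
\end{equation}
and each sum on the right involves a single time. For $d\ge 2$, however, the Nadaraya-Watson weight $K(x-\cdot)\ee_j$, where $K$ is a kernel and $\ee_j$ a coordinate vector, is not a gradient. Our estimator for general drifts correlates snapshots, and it can be described in similar terms by letting $u$ depend on the positions at time $s$. With $\kappa_j(z):=z_je^{-|z|^2/2}$ and a small $\eps>0$, take (up to periodization)
\[
u(y)=\sum_{i=1}^NK(x-X_s^i)\,\eps\kappa_j\left(\frac{y-X_s^i}{\eps}\right).
\]
This function ignores the labels, and the gradient of its $i$-th term at $X_s^i$ is exactly $K(x-X_s^i)\ee_j$. So the increment of $\sum_iu(X^i)$ is a sum over pairs of particles, whose diagonal plays the part of the Nadaraya-Watson numerator. The other pairs are centered by subtracting from $u$ the same function built on an earlier snapshot. With $\eps$ of order $n^{-1/2}$, they add $n^{-d/2}$ to the usual variance $1/N$.

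The lower bound is the harder part of (\ref{main}). It says that no use of the permanents, however costly, can benefit from more particles. The score of the snapshots is the conditional expectation of the labeled score. We decompose the latter along exchanges of partners between two particles, which the snapshots cannot see. Small loops are controlled by degenerate U-statistics, and large loops by an identity for harmonic numbers in $2\times 2$ tables.

Let us situate these results. Kunisky and Niles-Weed \cite{KNW} and Wang et al. \cite{WWXY} study the recovery of the matching between a Gaussian cloud and a noisy copy of it. In our notation, their threshold for almost exact recovery is $N\ll n^{d/2}$. By (\ref{main}), the drift remains estimable arbitrarily far beyond this threshold, provided that $n\to\infty$. Two consecutive snapshots form a \emph{broken sample} in the sense of DeGroot and Goel \cite{DG}. Bai and Hsing \cite{BH} and Jiao et al. \cite{JWX} show that such a sample, drawn from a fixed regular joint law, cannot be consistently distinguished from two independent samples. Their second moment bound is exponentially large in $n^{d/2}$ here, and it does not compare two close, strongly dependent laws. Beier et al. \cite{BBSSS} and Bi et al. \cite{BSSS} estimate a fixed joint law from many independent broken samples.

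Another line of work recovers dynamics from marginal laws (see Lavenant et al. \cite{LZKS}, Marecek et al. \cite{MBLS}, Nguyen and Malysheva \cite{NM}), or from weak formulations such as (\ref{ito}) (see Messenger and Bortz \cite{MB} and, for potentials, Wei and Lu \cite{WL}). In our model all divergence-free drifts have the same marginal laws, so the information has to come from the correlation between snapshots. Using this correlation is standard experimental practice (see Keane and Adrian \cite{KA}, Hebert et al. \cite{HCW}), as is taking differences of images (see Cerbino and Trappe \cite{CT}). Our estimator belongs to this family, and (\ref{main}) shows that a correlation method can be rate optimal.

Section \ref{sec_prelim} collects estimates on the transition and invariant densities. Section \ref{sec_gradient} treats gradient drifts, for comparison. The upper bounds are stated in Section \ref{sec_pair} and the lower bounds in Section \ref{sec_lower}. All proofs are in Appendix \ref{sec_proofs}.

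\medskip
\noindent\textbf{Notation and conventions:}
\begin{itemize}
\item The numbers $\beta,L>0$ and $0<\sigma_0<\sigma_1$ are fixed. The constants $c,C>0$ depend only on them and on $d$, and may change from line to line.
\item $\|\cdot\|_2$ is the norm of $\mathbb L^2(\T^d,dx)$, and $\|Y\|_{\mathbb L^r}:=\E(|Y|^r)^{1/r}$ for a random variable $Y$.
\item $\|b\|_{C^\beta}$ is the sum of the uniform norms of the derivatives of order $0,\dots,\lceil\beta\rceil-1$ and of the $(\beta+1-\lceil\beta\rceil)$-H\"older seminorms of the highest ones.
\item For $\xi\in\Z^d$, $e_\xi(x):=e^{2\pi\mathrm i\xi\cdot x}$. For $M\in\mathbb N^*$, $K_M:=\sum_{|\xi|_\infty\le M}e_\xi$ is the Dirichlet kernel, of bandwidth $1/M$. Thus $g\mapsto K_M*g$ is an orthogonal projection.
\item Functions on $\T^d$ are identified with periodic functions on $\R^d$, and $(g\otimes h)(x,y):=g(x)h(y)$.
\end{itemize}

\section{Preliminaries: transition density and invariant density}\label{sec_prelim}

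The parameters range over the following class.

\begin{assumption}\label{ass}
$\|b\|_{C^\beta}\le L$ and $\sigma\in[\sigma_0,\sigma_1]$.
\end{assumption}

By Girsanov's theorem, Equation (\ref{sde}) has a unique weak solution from every starting point. Let $\widetilde p_t^{\,b,\sigma}(x,y)$ be its transition density on $\R^d$. The one on the torus is
\[
p_t^{b,\sigma}(x,y)=\sum_{v\in\Z^d}\widetilde p_t^{\,b,\sigma}(x,y+v).
\]
We need Gaussian bounds whose two exponents are close to each other.

\begin{lemma}\label{heat}
Let $b,h:\T^d\to\R^d$ be continuous with $\|b\|_\infty\le L$. Let $\sigma\in[\sigma_0,\sigma_1]$, $t\in(0,1]$ and $\eps=\sigma\sqrt t$. Then
\[
c\eps^{-d}\exp\left(-\frac{3|y-x|^2}{5\eps^2}\right)\le\widetilde p_t^{\,b,\sigma}(x,y)\le C\eps^{-d}\exp\left(-\frac{2|y-x|^2}{5\eps^2}\right).
\]
Moreover, $\widetilde p_t^{\,b,\sigma}(x,y)$ is continuously differentiable along finite-dimensional affine families of drifts, and
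\[
\left|\partial_\theta\widetilde p_t^{\,b+\theta h,\sigma}(x,y)\big|_{\theta=0}\right|\le C\|h\|_\infty\eps^{1-d}\exp\left(-\frac{2|y-x|^2}{5\eps^2}\right).
\]
\end{lemma}

\begin{corollary}\label{invariant}
Under Assumption \ref{ass}, there is a unique invariant density $f$. It satisfies $f_{\min}\le f\le C$, where $f_{\min}>0$ depends only on $d,L,\sigma_0,\sigma_1$. For every $M\in\mathbb N^*$,
\[
\|K_M*f-f\|_2+\|K_M*(bf)-bf\|_2\le CM^{-\beta}.
\]
\end{corollary}

Each $X_0^i$ has density $f$. If $b$ is smooth and $\operatorname{div}b=0$, then $f=1$.

\section{Risk bound on the one-particle estimator of a gradient drift}\label{sec_gradient}

All our estimators of $b$ have the same denominator,
\[
\widehat f_M(x):=\frac1{Nn}\sum_{k=0}^{n-1}\int K_M(x-y)\nu_k(dy).
\]
Each of its Fourier coefficients is an average of $N$ independent variables of modulus at most $1$. So, by Corollary \ref{invariant},
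\begin{equation}\label{denominator}
\E(\|\widehat f_M-f\|_2^2)\le C\left(M^{-2\beta}+\frac{M^d}{N}\right).
\end{equation}
If $b$ is the gradient of a periodic function, then $bf=\sigma^2\nabla f/2$, and (\ref{ito}) with deterministic functions $u$ is enough.

\begin{proposition}\label{gradient}
Under Assumption \ref{ass}, if $b$ is the gradient of a periodic function, then
\[
\E\left(\left\|\frac{\sigma^2\nabla\widehat f_M}{2(\widehat f_M\vee f_{\min})}-b\right\|_2^2\right)\le C\left(M^{-2\beta}+\frac{M^d}{N}+\frac{M^{d+2}}{Nn}\right).
\]
\end{proposition}

Variance bounds of this kind are familiar in invariant density estimation (see Dalalyan and Rei{\ss} \cite{DR}, Amorino and Gloter \cite{AG}), and this one only serves as a benchmark. For known $\sigma$, the best choice of $M$ gives the rate $N^{-2\beta/(2\beta+d)}+(Nn)^{-2\beta/(2\beta+d+2)}$. One snapshot thus suffices for consistency, and $n\ge N^{2/(2\beta+d)}$ gives the rate of labeled continuous paths. Section \ref{sec_lower} shows that both conclusions fail for general drifts.

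\section{Risk bound on the pairwise Nadaraya-Watson estimator}\label{sec_pair}

Set $R:=\lceil\beta\rceil+1$ and assume that $n\ge 4R$. For smaller $n$, $N_*$ is bounded and constant estimators reach the rates announced in the introduction. We use the functions
\[
\kappa_j(z):=z_je^{-|z|^2/2}\quad(1\le j\le d)\qquad\text{and}\qquad\kappa_0:=\sum_{j=1}^d\partial_j\kappa_j,
\]
which all have integral zero on $\R^d$. For such a function $\kappa$, let $\kappa^\eps(z):=\sum_{v\in\Z^d}\kappa((z+v)/\eps)$. Given a lag $\ell\in\{1,\dots,R\}$ and a bounded function $\psi$, put $\eps_\ell:=\sqrt{\ell/n}$ and
\begin{equation}\label{statistic}
T_\ell(\psi,\kappa):=\frac1{N(n-2\ell+1)}\sum_{k=\ell}^{n-\ell}\iint\psi(x)\kappa^{\eps_\ell}(y-x)(\nu_k-\nu_{k-\ell})(dx)(\nu_{k+\ell}-\nu_k)(dy).
\end{equation}
With $\alpha:=1+d/2$, define also
\[
\gamma_0(\sigma):=1-\frac2{(1+\sigma^2)^\alpha}+\frac1{(1+2\sigma^2)^\alpha}\quad\text{and}\quad
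\gamma_1(\sigma):=\frac2{(1+\sigma^2)^\alpha}-\frac2{(1+2\sigma^2)^\alpha}.
\]
Both $\gamma_0'$ and $\gamma_1$ are positive on $[\sigma_0,\sigma_1]$. The next two propositions give the mean and the variance of (\ref{statistic}).

\begin{proposition}\label{mean}
Under Assumption \ref{ass}, for $\kappa\in\{\kappa_0,\dots,\kappa_d\}$ and every bounded $\psi$,
\[
\E(T_\ell(\psi,\kappa))=\int_{\T^d}\psi(x)f(x)\left(\sum_{r=0}^{R-1}a_r(x)\eps_\ell^r+\rho_\ell(x)\right)dx,
\]
where $\|a_r\|_\infty\le C$ and $\|\rho_\ell\|_\infty\le C\eps_\ell^{\beta+1}$. None of these functions depends on $\psi$, and the $a_r$ do not depend on $n$ or $\ell$. For $\kappa=\kappa_0$, $a_0=-d\gamma_0(\sigma)$. For $\kappa=\kappa_j$ with $j\ge1$, $a_0=0$ and $a_1=\gamma_1(\sigma)b_j$.
\end{proposition}

\begin{proposition}\label{variance}
Under Assumption \ref{ass}, for every $j\ge 1$ and $\psi:\T^d\to\mathbb C$ with $\|\psi\|_\infty\le1$,
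\[
\var(T_\ell(\psi,\kappa_j))+\var(T_\ell(1,\kappa_0))\le\frac Cn\left(\frac1N+\frac1{n^{d/2}}\right).
\]
\end{proposition}

The higher powers of $\eps_\ell$ are removed by Richardson extrapolation. Let $\omega_1,\dots,\omega_R$ solve the Vandermonde system
\begin{equation}\label{richardson}
\sum_{\ell=1}^R\omega_\ell\ell^{r/2}=\one_{r=0}\ ;\quad r\in\{0,\dots,R-1\}.
\end{equation}
The estimator of $\sigma$ is
\[
\widehat\sigma:=\arg\min_{s\in[\sigma_0,\sigma_1]}\left|\gamma_0(s)+\frac1d\sum_{\ell=1}^R\omega_\ell T_\ell(1,\kappa_0)\right|,
\]
and the pairwise Nadaraya-Watson estimator of $b$ is
\[
\widehat b_M:=\frac{\widehat g_M}{\gamma_1(\widehat\sigma)(\widehat f_M\vee f_{\min})}\quad\text{with}\quad
\widehat g_M(x):=\left(\sum_{\ell=1}^R\frac{\omega_\ell}{\eps_\ell}T_\ell(K_M(x-\cdot),\kappa_j)\right)_{1\le j\le d}.
\]

\begin{theorem}\label{upper}
Under Assumption \ref{ass}, with $M=\lceil N_*^{1/(2\beta+d)}\rceil$,
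\[
\E(\|\widehat b_M-b\|_2^2)\le CN_*^{-\frac{2\beta}{2\beta+d}}\quad\text{and}\quad
\E(|\widehat\sigma-\sigma|^2)\le C\left(\frac1{nN_*}+\frac1{n^{\beta+1}}\right).
\]
\end{theorem}

The last term is at most $1/(nN_*)$ when $\beta\ge d/2$. No relation between $N$ and $n$ is required. Each statistic (\ref{statistic}) is a sum of $O(nN^2)$ terms.

\begin{remark}\label{labeled}
If the labels are known, one may keep only the diagonal terms in (\ref{statistic}). The mean is unchanged and the term $n^{-d/2}$ disappears from Proposition \ref{variance}. With $M=\lceil N^{1/(2\beta+d)}\rceil$, the proof of Theorem \ref{upper} then gives the rate $N^{-2\beta/(2\beta+d)}+n^{-\beta}$. This is negligible compared with (\ref{main}) when $n\to\infty$ and $N/n^{d/2}\to\infty$. The saturation in (\ref{main}) is therefore due to the loss of the labels, and not to the time discretization.
\end{remark}

\section{Fisher information and minimax lower bounds}\label{sec_lower}

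\subsection{The information in two consecutive snapshots}

Let $b$ be smooth and divergence-free with $\|b\|_\infty\le L$, let $\sigma\in[\sigma_0,\sigma_1]$, and put $p:=p_{1/n}^{b,\sigma}$ and $\eps:=\sigma/\sqrt n$. The pairs $Z_i:=(X_0^i,X_{1/n}^i)$ are independent with density $p$. Let $\mathcal G$ be the $\sigma$-field generated by $(\nu_0,\nu_1)$. For a bounded function $q$ on $\T^d\times\T^d$, define
\[
S(q):=\sum_{i=1}^N\frac qp(Z_i)\quad\text{and}\quad\mathcal I(q):=\|\E(S(q)|\mathcal G)\|_{\mathbb L^2}.
\]
Then $\mathcal I$ is a seminorm, and $\mathcal I(q)^2$ is the Fisher information of $(\nu_0,\nu_1)$ when $p$ moves in the direction $q$. We consider local perturbations which preserve the two marginals and the mean displacement.

\begin{assumption}\label{ass_q}
$q(x,y)=\sum_{v\in\Z^d}\widetilde q(x,y+v)$, where $\widetilde q(x+v,y+v)=\widetilde q(x,y)$ for every $v\in\Z^d$, and:
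\begin{enumerate}
\item $|\widetilde q(x,y)|\le\eps^{-d}\exp(-2|y-x|^2/(5\eps^2))$.
\item $\int_{\T^d}q(\cdot,y)dy=0$ and $\int_{\T^d}q(x,\cdot)dx=0$ almost everywhere.
\item $\int_{[0,1)^d}\int_{\R^d}(y-x)\widetilde q(x,y)dydx=0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{information}
There exists $\mathfrak c_0\ge2$, depending only on $d,L,\sigma_0,\sigma_1$, such that under Assumption \ref{ass_q},
\[
\mathcal I(q)^2\le C\overline N\quad\text{with}\quad
\overline N:=\begin{cases}n^{d/2}&\text{if }N\ge\mathfrak c_0n^{d/2}\log(2n),\\ N&\text{otherwise.}\end{cases}
\]
\end{theorem}

One has $\overline N=N_*$ unless $n^{d/2}<N<\mathfrak c_0n^{d/2}\log(2n)$, and $\overline N\le\mathfrak c_0N_*\log(2n)$ in all cases.

\subsection{The information in all the snapshots, and the lower bounds}

The Fisher information of $(\nu_0,\dots,\nu_n)$ is the second moment of the conditional expectation, given the snapshots, of the score of $(X_{t_k}^i)_{i,k}$. We denote it by $I_{b,\sigma}(h)$ for the model $\theta\mapsto(b+\theta h,\sigma)$ at $\theta=0$, and by $I(\sigma)$ for the model $\sigma\mapsto(0,\sigma)$.

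\begin{corollary}\label{film}
Let $b$ and $h$ be smooth and divergence-free, with $\|b\|_\infty\le L$ and $\int_{\T^d}h=0$. For every $\sigma\in[\sigma_0,\sigma_1]$,
\[
I_{b,\sigma}(h)\le C\overline N\|h\|_\infty^2\quad\text{and}\quad I(\sigma)\le Cn\overline N.
\]
\end{corollary}

\begin{theorem}\label{lower}
Let $\mathcal D$ be the set of smooth divergence-free drifts with $\|b\|_{C^\beta}\le L$. For every $N,n\in\mathbb N^*$ and $\sigma\in[\sigma_0,\sigma_1]$,
\[
\inf_{\widetilde b}\sup_{b\in\mathcal D}\E_{b,\sigma}(\|\widetilde b-b\|_2^2)\ge c\overline N^{-\frac{2\beta}{2\beta+d}}
\quad\text{and}\quad
\inf_{\widetilde\sigma}\sup_{s\in[\sigma_0,\sigma_1]}\E_{0,s}(|\widetilde\sigma-s|^2)\ge\frac c{n\overline N},
\]
where the infima range over all estimators based on $(\nu_0,\dots,\nu_n)$.
\end{theorem}

Theorems \ref{upper} and \ref{lower} give the results stated in the introduction. The rate for $b$ does not improve if $\sigma$ and $f$ are known. For fixed $n$, no estimator of $b$ or $\sigma$ is uniformly consistent as $N\to\infty$.

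\section{Concluding remarks}

The number $n^{d/2}$ counts the cells of the torus whose side is the diffusion length between two snapshots. With at most one particle per cell on average, losing the labels costs only a constant factor in the risk. With many more, the additional particles neither improve nor degrade the minimax rate, and only a faster camera helps.

Two gaps remain. First, for $n^{d/2}\ll N<\mathfrak c_0n^{d/2}\log(2n)$, our upper and lower bounds differ by a factor which is at most logarithmic. It comes from the last step of the proof of Theorem \ref{information}, where polynomially many errors, each exponentially small in $N/n^{d/2}$, are added up. Second, the estimator of $\sigma$ is shown to be optimal for all values of $N/n^{d/2}$ outside this window only when $\beta\ge d/2$. Non-stationary particles, localization errors and missed detections are not covered by our model.

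\appendix
\section{Proofs}\label{sec_proofs}

\subsection{Proof of Lemma \ref{heat}}

Let $g$ be the density of $\mathcal N(0,\eps^2I_d)$, let $B$ be a standard Brownian bridge, and put $Y_s:=x+(s/t)(y-x)+\eps B_{s/t}$. This process is a semimartingale on $[0,t]$, with
\[
dY_s=\sigma dW_s'+\left(\frac{y-x}t-\frac{\eps B_{s/t}}{t-s}\right)ds
\]
for a Brownian motion $W'$. Conditioning Girsanov's density on the endpoint gives the classical formula (see, e.g., Delyon and Hu \cite{DH})
\[
\widetilde p_t^{\,b,\sigma}(x,y)=g(y-x)\E(e^{\Lambda(b)}),\qquad
\Lambda(b):=\frac1{\sigma^2}\int_0^tb(Y_s)\cdot dY_s-\frac1{2\sigma^2}\int_0^t|b(Y_s)|^2ds.
\]
For any continuous periodic $h\ne0$,
\[
\left|\int_0^th(Y_s)\cdot dY_s\right|\le\|h\|_\infty(|y-x|+\eps\zeta_h),\qquad
\zeta_h:=\frac{|\int_0^th(Y_s)\cdot dW_s'|}{\|h\|_\infty\sqrt t}+\int_0^1\frac{|B_u|}{1-u}du.
\]
The exponential martingale inequality and Minkowski's inequality give $\|\zeta_h\|_{\mathbb L^r}\le C\sqrt r$ for all $r\ge1$. So $\zeta_h$ has exponential moments of every order, uniformly in $h$, and $\E(e^{2|\Lambda(b)|})\le Ce^{C|y-x|}$. Since $\E(e^\Lambda)\ge1/\E(e^{-\Lambda})$,
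\[
ce^{-C|y-x|}\le\E(e^{\Lambda(b)})\le Ce^{C|y-x|}.
\]
The same moments justify differentiating under the expectation. Moreover,
\[
\|\partial_\theta\Lambda(b+\theta h)|_{\theta=0}\|_{\mathbb L^2}\le C\|h\|_\infty(|y-x|+\eps).
\]
The three bounds now follow from the Cauchy-Schwarz inequality and from $(1+|z|/\eps)e^{C|z|}\le C'e^{|z|^2/(10\eps^2)}$, which holds because $\eps\le\sigma_1$. \qed

\subsection{Proof of Corollary \ref{invariant}}

By Lemma \ref{heat}, $c\le p_1^{b,\sigma}\le C$. Doeblin's theorem gives a unique invariant law, and its density $f=\int f(x)p_1^{b,\sigma}(x,\cdot)dx$ satisfies the same bounds.

Write $E_M(g):=\|K_M*g-g\|_2$. Taking Fourier coefficients in the equation $\sigma^2\Delta f/2=\operatorname{div}(bf)$ gives $E_M(f)\le CM^{-1}E_M(bf)$. By Jackson's theorem, there is a trigonometric polynomial $b_M$, of degree at most $M$ in each variable, with $\|b-b_M\|_\infty\le CM^{-\beta}$. As $b_M(K_M*f)$ has degree at most $2M$,
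\[
E_{2M}(bf)\le\|bf-b_M(K_M*f)\|_2\le CM^{-\beta}+CM^{-1}E_M(bf).
\]
Start from $E_M(bf)\le C$, recall that $E_M$ is nonincreasing in $M$, and apply this inequality $\lceil\beta\rceil$ times. This gives $E_M(bf)\le CM^{-\beta}$, and then the bound on $E_M(f)$. \qed

\subsection{Proof of Proposition \ref{gradient}}

Let $\xi\ne0$. Equality (\ref{ito}) for one particle and $u=e_\xi$ reads
\[
2\pi^2\sigma^2|\xi|^2\int_0^1e_\xi(X_t)dt=e_\xi(X_0)-e_\xi(X_1)+\int_0^1\nabla e_\xi(X_t)\cdot dX_t.
\]
Hence $\var(\int_0^1e_\xi(X_t)dt)\le C|\xi|^{-2}$. The process is reversible, so by the spectral theorem the autocovariance $r(t)$ of $e_\xi(X)$ is nonnegative and nonincreasing. Therefore,
\begin{align*}
\var\left(\frac1n\sum_{k=0}^{n-1}e_\xi(X_{t_k})\right)&=\frac{r(0)}n+\frac2n\sum_{k=1}^{n-1}(1-t_k)r(t_k)\\
&\le\frac1n+2\int_0^1(1-t)r(t)dt\le\frac1n+\frac C{|\xi|^2}.
\end{align*}
By Parseval's identity, the integrated variance of $\sigma^2\nabla\widehat f_M/2$ is at most $CN^{-1}(M^d+M^{d+2}/n)$. Its mean is $K_M*(bf)$. Finally, since $f\ge f_{\min}$, for any vector field $g$,
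\begin{equation}\label{ratio}
\left|\frac g{\widehat f_M\vee f_{\min}}-b\right|\le\frac{|g-bf|+L|\widehat f_M-f|}{f_{\min}}.
\end{equation}
Apply this with $g=\sigma^2\nabla\widehat f_M/2$, and use (\ref{denominator}) and Corollary \ref{invariant}. \qed

\subsection{Proof of Proposition \ref{mean}}

Write $\eps=\eps_\ell$ and $\phi(x,y):=\psi(x)\kappa^\eps(y-x)$. Then $T_\ell(\psi,\kappa)=N^{-1}\sum_{i,i'}G(X^i,X^{i'})$, where
\begin{align*}
G(X,X'):=\frac1{n-2\ell+1}\sum_{k=\ell}^{n-\ell}\big[&\phi(X_{t_k},X'_{t_{k+\ell}})-\phi(X_{t_k},X'_{t_k})\\
&-\phi(X_{t_{k-\ell}},X'_{t_{k+\ell}})+\phi(X_{t_{k-\ell}},X'_{t_k})\big].
\end{align*}
If $X$ and $X'$ are independent copies, then stationarity gives
\begin{equation}\label{degenerate}
\E(G(X,X')|X)=\E(G(X,X')|X')=0.
\end{equation}
Only the diagonal contributes to the mean, so
\begin{equation}\label{diagonal}
\E(T_\ell(\psi,\kappa))=\int_{\T^d}\psi f\,(2F_1-F_0-F_2),\qquad F_s(x):=\E(\kappa^\eps(X_{s\eps^2}-x)|X_0=x).
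\end{equation}

Let us expand $F_s$ for $s\in\{0,1,2\}$. Lift $X$ to $\R^d$ and put $Y_u:=(X_{u\eps^2}-x)/\eps$. This process has drift $\eps b(x+\eps\,\cdot)$ and diffusion coefficient $\sigma$, so the moments of $Y_s$ are bounded. For every $r\ge 1$, $|\kappa(y+z)|\le C_r(1+|y|)^r|z|^{-r}$. With $r=R+d$, the terms $v\ne0$ in $\kappa^\eps$ thus contribute $O(\eps^R)$. By Girsanov's theorem,
\[
F_s(x)=\E(\kappa(\sigma W_s)e^\Lambda)+O(\eps^R),
\]
where
\[
\Lambda:=\frac\eps\sigma\int_0^sb(x+\eps\sigma W_u)\cdot dW_u-\frac{\eps^2}{2\sigma^2}\int_0^s|b(x+\eps\sigma W_u)|^2du.
\]
For all $z\in\R^d$, $b(x+z)$ differs from its Taylor polynomial of degree $\lceil\beta\rceil-1$ at $x$ by at most $C|z|^\beta$. So, in every $\mathbb L^r$ and uniformly in $x$, $\Lambda$ is within $O(\eps^{\beta+1})$ of a polynomial in $\eps$ whose coefficients are bounded in $\mathbb L^r$. This polynomial has no constant term, and its linear term is $\eps b(x)\cdot W_s/\sigma$. Moreover,
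\[
\E\left|e^\Lambda-\sum_{r<R}\frac{\Lambda^r}{r!}\right|\le\E(|\Lambda|^Re^{|\Lambda|})\le C\eps^R,
\]
and $R\ge\beta+1$. Expanding the powers of $\Lambda$ yields
\begin{equation}\label{expansion}
F_s(x)=\sum_{r<R}a_{r,s}(x)\eps^r+O(\eps^{\beta+1}),
\end{equation}
with bounded coefficients which do not depend on $\eps$. Here $a_{0,s}=\E(\kappa(\sigma W_s))$ and, by Gaussian integration by parts, $a_{1,s}(x)=s\,b(x)\cdot\E(\nabla\kappa(\sigma W_s))$.

For $j\ge1$, a Gaussian convolution gives
\[
\E(\kappa_j(z+\sigma W_s))=\frac{z_j}{(1+s\sigma^2)^\alpha}\exp\left(-\frac{|z|^2}{2(1+s\sigma^2)}\right).
\]
Thus $a_{0,s}=0$ and $a_{1,s}=s(1+s\sigma^2)^{-\alpha}b_j$ for $\kappa_j$, while $a_{0,s}=d(1+s\sigma^2)^{-\alpha}$ for $\kappa_0$. It remains to insert (\ref{expansion}) in (\ref{diagonal}). \qed

\subsection{Proof of Proposition \ref{variance}}

We keep the notation of the previous proof, with $(\psi,\kappa)$ one of the pairs in the statement. By (\ref{degenerate}), for independent copies $X$ and $X'$,
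\[
\var(T_\ell(\psi,\kappa))\le\frac1N\var(G(X,X))+2\E(|G(X,X')|^2).
\]
Recall that $n-2\ell+1\ge n/2$, $\|\kappa^\eps\|_\infty\le C$ and $\int_{\T^d}|\kappa^\eps|\le C\eps^d$.

\medskip\noindent\textbf{Step 1: the diagonal.} Up to its normalization, $G(X,X)$ is a signed sum of four expressions of the form
\[
\sum_k\psi(X_{t_k})[\kappa^\eps(X_{t_{k+s\ell}}-X_{t_k})-F_s(X_{t_k})]+\sum_k\psi(X_{t_k})F_s(X_{t_k}),\qquad s\in\{0,1,2\}.
\]
The terms of the first sum are bounded. By the Markov property, they are orthogonal when their indices differ by at least $2\ell$. So this sum has second moment at most $Cn$. Next, $\psi a_{0,s}$ is constant, because either $a_{0,s}=0$ or $\psi=1$. By (\ref{expansion}), the second sum is within $Cn\eps\le C\sqrt n$ of a constant. Hence $\var(G(X,X))\le C/n$.

\medskip\noindent\textbf{Step 2: the other pairs.} Up to its normalization, $G(X,X')$ is a signed sum of four expressions $\sum_kV_k$, where $V_k=\phi(X_{t_{k+s}},X'_{t_k})$ for a fixed integer $s$. We have $\E|V_k|+\E(|V_k|^2)\le C\eps^d$, because $f$ is bounded.

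Let $t\in(0,1]$. Integrating the derivative bound of Lemma \ref{heat} along the drifts $\theta b$, $\theta\in[0,1]$, gives $|p_t^{b,\sigma}-p_t^{0,\sigma}|\le Ct^{(1-d)/2}$. Also, $|\nabla_yp_t^{0,\sigma}|\le Ct^{-(d+1)/2}$. Since $\int_{\R^d}\kappa=0$, for all $x,x'$,
\begin{align*}
\left|\int_{\T^d}\kappa^\eps(y-x)p_t^{b,\sigma}(x',y)dy\right|&=\eps^d\left|\int_{\R^d}\kappa(z)[p_t^{b,\sigma}(x',x+\eps z)-p_t^{0,\sigma}(x',x)]dz\right|\\
&\le C\eps^d(t^{(1-d)/2}+\eps t^{-(d+1)/2}).
\end{align*}
Take $t=r/n$, and condition on the whole path $X$ and on $X'$ up to time $t_k$. For $1\le r\le n$, this gives
\[
|\E(V_k\overline{V_{k+r}})|\le C\eps^d(n^{-1/2}r^{(1-d)/2}+r^{-(d+1)/2}).
\]
As $d\ge2$, the sum of the right-hand side over $r\le n$ is at most $C\eps^d$. Therefore $\E(|G(X,X')|^2)\le Cn^{-1-d/2}$. \qed

\subsection{Proof of Theorem \ref{upper}}

By (\ref{richardson}) and Propositions \ref{mean} and \ref{variance}, the variable $\widehat\gamma_0:=-d^{-1}\sum_\ell\omega_\ell T_\ell(1,\kappa_0)$ has mean $\gamma_0(\sigma)+O(n^{-(\beta+1)/2})$ and variance at most $C/(nN_*)$. By the definition of $\widehat\sigma$, and since $\gamma_0'\ge c$,
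\[
c|\widehat\sigma-\sigma|\le|\gamma_0(\widehat\sigma)-\gamma_0(\sigma)|\le2|\widehat\gamma_0-\gamma_0(\sigma)|.
\]
This proves the bound on $\widehat\sigma$.

In the same way, $\E(\widehat g_M)=K_M*(\gamma_1(\sigma)bf+f\rho)$ with $\|\rho\|_\infty\le Cn^{-\beta/2}$. The Fourier coefficients of the $j$-th component of $\widehat g_M$ are the variables $\sum_\ell\omega_\ell\eps_\ell^{-1}T_\ell(e_{-\xi},\kappa_j)$, $|\xi|_\infty\le M$. Each has variance at most $C/N_*$. By Parseval's identity and Corollary \ref{invariant},
\[
\E(\|\widehat g_M-\gamma_1(\sigma)bf\|_2^2)\le C\left(M^{-2\beta}+n^{-\beta}+\frac{M^d}{N_*}\right).
\]
The function $\gamma_1$ is Lipschitz and bounded from below on $[\sigma_0,\sigma_1]$. So (\ref{ratio}) gives
\[
|\widehat b_M-b|\le C(|\widehat g_M-\gamma_1(\sigma)bf|+|\widehat\sigma-\sigma|+|\widehat f_M-f|).
\]
The result follows from (\ref{denominator}), the choice of $M$, and $n^{-\beta}\le N_*^{-2\beta/d}$. \qed

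\subsection{Proof of Theorem \ref{information}}

We need two lemmas, whose proofs close this subsection. The first one concerns the exchange of the endpoints of two particles. For a bounded function $w$ on $(\T^d)^4$, define $\partial w$ on $(\T^d)^2$ by requiring that, for every bounded $\phi$,
\[
\int\phi\,\partial w=\int w(x,y,x',y')[\phi(x,y)+\phi(x',y')-\phi(x,y')-\phi(x',y)]dxdydx'dy'.
\]
Both marginals of $\partial w$ vanish. Put
\[
\|w\|_*^2:=\int w(x,y,x',y')^2\left[\frac1{p(x,y)p(x',y')}+\frac1{p(x,y')p(x',y)}\right]dxdydx'dy'.
\]

\begin{lemma}\label{swap}
For every $N\ge2$, $\mathcal I(\partial w)^2\le8\|w\|_*^2$.
\end{lemma}

The second lemma concerns contingency tables. Let $\mathcal A$ be a finite set and $E\subset\mathcal A\times\mathcal A$. In $N$ independent trials, each element of $E$ is drawn with probability $\lambda/N$, and nothing is drawn with the remaining probability. Let $J=(J_e)_{e\in E}$ be the table of counts, and let $\mathcal M$ be the $\sigma$-field generated by its row and column sums. As in Diaconis and Sturmfels \cite{DS}, a \emph{basic move} is a matrix
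\[
(\one_a-\one_{a'})\otimes(\one_k-\one_{k'})\quad\text{with}\quad a\ne a',\ k\ne k'\ \text{and}\ \{a,a'\}\times\{k,k'\}\subset E.
\]
That the margins of a $2\times2$ table say little about association is classical (see Plackett \cite{P}). We need a quantitative form of this fact for large sparse tables.

\begin{lemma}\label{table}
Assume that $\lambda\ge1$. Let $\Theta$ be a linear combination of basic moves, and let $A$ be the sum of the absolute values of the coefficients. With universal constants,
\[
\Big\|\E\Big(\sum_{e\in E}\Theta_eJ_e\Big|\mathcal M\Big)\Big\|_{\mathbb L^2}\le C\Big(\sum_{e\in E}\Theta_e^2\Big)^{1/2}+CAe^{-c\lambda}.
\]
\end{lemma}

\subsubsection{Main argument}

Put $m:=\lceil1/\eps\rceil+2$. Then $m\ge3$, $1\le m\eps\le C$ and $m\asymp\sqrt n$. Divide the torus into the cells $A_a:=(a+[0,1)^d)/m$, $a\in\mathcal A:=(\Z/m\Z)^d$. Let $u_a:=m^d\one_{A_a}$, and let $a(x)$ be the index of the cell containing $x$. Denote by $r(a,a')$ the distance in $\T^d$ between $a/m$ and $a'/m$, divided by $\eps$.

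For $|z|\le1/2$ and $v\in\Z$, $(z+v)^2\ge z^2+v^2-|v|$. So periodization preserves the Gaussian bounds on $p$ and $q$, up to constants, with the distance of the torus. On $A_a\times A_{a'}$, this distance divided by $\eps$ is within $\sqrt d$ of $r(a,a')$. After weakening the exponents slightly, we get
\begin{equation}\label{cell}
p\ge cm^de^{-\frac23r(a,a')^2}\quad\text{and}\quad|q|\le Cm^de^{-\frac38r(a,a')^2}\quad\text{on }A_a\times A_{a'}.
\end{equation}
Note that $2\cdot\frac38-\frac23=\frac1{12}$ and $\sum_{a'}e^{-r(a,a')^2/12}\le C$. In particular, since $\int q=0$,
\[
\mathcal I(q)^2\le\E(S(q)^2)=N\int\frac{q^2}p\le CN.
\]
It remains to prove that $\mathcal I(q)\le Cm^{d/2}$ when $N\ge\mathfrak c_0n^{d/2}\log(2n)$. This takes four steps.

\medskip\noindent\textbf{Step 1: averaging over cells.} Let $q_1$ be obtained by averaging $q$ over each cell in the first variable. Let $q_2$ be obtained by averaging $q_1$ over each cell in the second variable. Both have zero marginals and satisfy the bound on $q$ in (\ref{cell}). Set
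\[
w_1:=q(x,y)u_{a(x)}(x')u_{a(x)}(y')\quad\text{and}\quad w_2:=q_1(x,y)u_{a(y)}(x')u_{a(y)}(y').
\]
In the definition of $\partial w_1$, the terms $\phi(x',y')$ and $\phi(x,y')$ vanish after integration in $y$. The other two give $\partial w_1=q-q_1$. Integrating in $x$ shows in the same way that $\partial w_2=q_1-q_2$.

The part of the support of $w_1$ or $w_2$ where $(x,y)\in A_a\times A_{a'}$ has volume at most $m^{-4d}$. There, the square of the function is at most $Cm^{6d}e^{-3r(a,a')^2/4}$. Each denominator in $\|\cdot\|_*$ has one factor evaluated in $A_a\times A_{a'}$ and one evaluated at two points of the same cell. So it is at least $cm^{2d}e^{-2r(a,a')^2/3}$. Hence
\[
\|w_1\|_*^2+\|w_2\|_*^2\le C\sum_{a,a'}e^{-r(a,a')^2/12}\le Cm^d,
\]
and Lemma \ref{swap} gives $\mathcal I(q-q_2)\le Cm^{d/2}$.

\medskip\noindent\textbf{Step 2: reduction to adjacent cells.} For $a\in\mathcal A$ and $v\in\Z^d$, let $Q_{a,v}$ be the integral of $\widetilde q$ over $A_a\times(A_a+v/m)$, the cell $A_a$ being lifted to $\R^d$. With $r_v:=|v|/(m\eps)$, Assumption \ref{ass_q} gives
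\begin{equation}\label{Q}
|Q_{a,v}|\le Cm^{-d}e^{-\frac38r_v^2},\qquad\sum_vQ_{a,v}=0,\qquad\sum_{a,v}Q_{a,v}v=0.
\end{equation}
For the last equality, the sum is the integral of $(\lfloor my\rfloor-\lfloor mx\rfloor)\widetilde q(x,y)$ over $[0,1)^d\times\R^d$. The function $z\mapsto\lfloor mz\rfloor-mz$ is periodic, so this integral vanishes by conditions (2) and (3).

By the second relation in (\ref{Q}),
\[
q_2=\sum_{a,v}Q_{a,v}\,u_a\otimes(u_{a+v}-u_a).
\]
For each $v$, fix a shortest nearest-neighbor path $0=v_0,v_1,\dots,v_{|v|_1}=v$ in $\Z^d$. It satisfies $|v_j|\le|v|$. Writing $a_j:=a+v_j$,
\begin{equation}\label{telescope}
u_a\otimes(u_{a+v}-u_a)=\sum_{j=1}^{|v|_1}(u_a-u_{a_{j-1}})\otimes(u_{a_j}-u_{a_{j-1}})+\sum_{j=1}^{|v|_1}u_{a_{j-1}}\otimes(u_{a_j}-u_{a_{j-1}}).
\end{equation}
The first sum contributes $\sum_{v,j}\partial w_{v,j}$ to $q_2$, where
\[
w_{v,j}:=\sum_aQ_{a,v}u_a(x)u_{a_j}(y)u_{a_{j-1}}(x')u_{a_{j-1}}(y').
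\]
The support of $w_{v,j}$ has volume at most $m^{-3d}$, and $w_{v,j}^2\le Cm^{6d}e^{-3r_v^2/4}$. On this support, $p(x,y)$ and $p(x,y')$ are at least $cm^de^{-2r_v^2/3}$, while $p(x',y')$ and $p(x',y)$ are at least $cm^d$. Hence $\|w_{v,j}\|_*^2\le Cm^de^{-r_v^2/12}$. Let $q_3$ be the contribution of the second sum in (\ref{telescope}). All these series converge uniformly, and by Lemma \ref{swap},
\[
\mathcal I(q_2-q_3)\le Cm^{d/2}\sum_{v\in\Z^d}|v|_1e^{-r_v^2/24}\le Cm^{d/2}.
\]

Put $D(a,a'):=\one_a\otimes(\one_{a'}-\one_a)$. Then $q_3(x,y)=m^d\Theta_{a(x),a(y)}$, where
\[
\Theta:=\sum_{a\in\mathcal A}\ \sum_{\ee\in\{\pm\ee_1,\dots,\pm\ee_d\}}\tau(a,\ee)D(a,a+\ee),\qquad
\tau(a,\ee):=m^d\sum_v\ \sum_{j:\,v_j-v_{j-1}=\ee}Q_{a-v_{j-1},v}.
\]
By (\ref{Q}), $|\tau|\le C$ and $\sum_{a,\ee}\tau(a,\ee)\ee=0$. The row and column sums of $\Theta$ vanish, because $q_2$ and the $\partial w_{v,j}$ have zero marginals. Finally, $\Theta$ is supported by
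\[
E:=\{(a,a+v):a\in\mathcal A,\ v\in\{-1,0,1\}^d\},
\]
and $\sum_{e\in E}\Theta_e^2\le Cm^d$.

\medskip\noindent\textbf{Step 3: decomposition into basic moves.} Let $D_i(a):=D(a,a+\ee_i)$ and $\varphi_i(a):=\tau(a,\ee_i)-\tau(a+\ee_i,-\ee_i)$. Since $D(a,a')+D(a',a)=-(\one_a-\one_{a'})^{\otimes2}$,
\begin{equation}\label{net}
\Theta=\sum_{a,i}\varphi_i(a)D_i(a)-\sum_{a,i}\tau(a+\ee_i,-\ee_i)(\one_a-\one_{a+\ee_i})^{\otimes2}.
\end{equation}
The second sum is a combination of basic moves whose coefficients have total size at most $Cm^d$.

For the first sum, write $\nabla_ig(a):=g(a+\ee_i)-g(a)$ and $\nabla_i^*g(a):=g(a-\ee_i)-g(a)$. The vanishing of the column sums of $\Theta$ means that $\sum_i\nabla_i^*\varphi_i=0$. The relation $\sum\tau(a,\ee)\ee=0$ means that each $\varphi_i$ has mean zero. On mean-zero functions, $\mathcal L:=\sum_j\nabla_j^*\nabla_j$ has smallest eigenvalue $4\sin^2(\pi/m)\ge m^{-2}$. Define
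\[
\chi_{ij}:=\mathcal L^{-1}(\nabla_j\varphi_i-\nabla_i\varphi_j).
\]
All these operators commute, so $\varphi_i=\sum_j\nabla_j^*\chi_{ij}$. By the Cauchy-Schwarz inequality, $\sum_a|\chi_{ij}(a)|\le Cm^{d+2}$. Summing by parts and using $\chi_{ji}=-\chi_{ij}$,
\[
\sum_{a,i}\varphi_i(a)D_i(a)=\sum_a\sum_{i<j}\chi_{ij}(a)(\nabla_jD_i-\nabla_iD_j)(a).
\]
With $a'=a+\ee_i$, $a''=a+\ee_j$ and $k=a+\ee_i+\ee_j$, a direct expansion gives
\[
(\nabla_jD_i-\nabla_iD_j)(a)=(\one_{a''}-\one_a)\otimes(\one_k-\one_{a''})-(\one_{a'}-\one_a)\otimes(\one_k-\one_{a'}).
\]
This is a difference of two basic moves. By (\ref{net}), $\Theta$ satisfies the hypothesis of Lemma \ref{table} with $A\le Cm^{d+2}$.

\medskip\noindent\textbf{Step 4: a hidden contingency table.} By (\ref{cell}), there is a constant $c_1>0$ such that $p\ge2c_1m^d$ on every block $A_a\times A_{a'}$ with $(a,a')\in E$. Given $Z_1,\dots,Z_N$, mark independently each pair $Z_i$ lying in such a block, with probability $c_1m^d/p(Z_i)$. Let $J_{a,a'}$ be the number of marked pairs in $A_a\times A_{a'}$. Then $J$ is a table as in Lemma \ref{table}, with $\lambda=c_1Nm^{-d}$, and
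\[
\E\Big(\sum_e\Theta_eJ_e\Big|Z_1,\dots,Z_N\Big)=c_1S(q_3).
\]
Condition on which pairs are marked and on the blocks of the marked pairs. The pairs are still independent. The two coordinates of a marked pair are independent and uniform in their cells, and the unmarked pairs have a common fixed law. So the conditional law of $(\nu_0,\nu_1)$ depends only on the row and column sums of $J$. In other words, $J$ and $\mathcal G$ are conditionally independent given $\mathcal M$. Therefore,
\[
c_1\E(S(q_3)|\mathcal G)=\E\Big[\E\Big(\sum_e\Theta_eJ_e\Big|\mathcal M\Big)\Big|\mathcal G\Big].
\]
Now $\lambda\ge c\,\mathfrak c_0\log(2n)$. For $\mathfrak c_0$ large enough, $\lambda\ge1$ and Lemma \ref{table} gives
\[
\mathcal I(q_3)\le C(m^{d/2}+m^{d+2}e^{-c\lambda})\le Cm^{d/2}.
\]
Adding the bounds of Steps 1 and 2, we obtain $\mathcal I(q)\le Cm^{d/2}$. \qed

\subsubsection{Proof of Lemma \ref{swap}}

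For $z=(x,y)$ and $z'=(x',y')$, put
\[
\Phi(z,z'):=\frac{w(x,y,x',y')-w(x,y',x',y)}{p(x,y)p(x',y')}.
\]
Then $\E(\Phi(Z_1,Z_2)^2)\le2\|w\|_*^2$. A bounded $\mathcal G$-measurable variable $F$ is unchanged when the second coordinates of $Z_i$ and $Z_j$ are exchanged. In the integral defining $\E(\Phi(Z_i,Z_j)F)$, the denominator of $\Phi$ cancels the density of $(Z_i,Z_j)$, and the numerator changes sign under this exchange. Hence
\begin{equation}\label{invisible}
\E(\Phi(Z_i,Z_j)|\mathcal G)=0\quad\text{for }i\ne j.
\end{equation}
In particular, $\Phi$ is centered. Write Hoeffding's decomposition
\[
\Phi(z,z')=\Phi_1(z)+\Phi_2(z')+\Phi^\circ(z,z'),
\]
where $\Phi_1(z):=\E(\Phi(z,Z_1))$ and $\Phi_2(z'):=\E(\Phi(Z_1,z'))$. For every bounded $\phi$,
\[
\int\phi\,p\,(\Phi_1+\Phi_2)=\E[\Phi(Z_1,Z_2)(\phi(Z_1)+\phi(Z_2))]=\int\phi\,\partial w.
\]
Thus $p(\Phi_1+\Phi_2)=\partial w$, and
\[
S(\partial w)=\frac1{N-1}\sum_{i\ne j}\Phi(Z_i,Z_j)-\frac1{N-1}\sum_{i\ne j}\Phi^\circ(Z_i,Z_j).
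\]
By (\ref{invisible}), the first sum disappears after conditioning on $\mathcal G$. In the second one, terms attached to different sets $\{i,j\}$ are orthogonal. So
\[
\mathcal I(\partial w)^2\le\frac{2N}{N-1}\E(\Phi^\circ(Z_1,Z_2)^2)\le4\E(\Phi(Z_1,Z_2)^2)\le8\|w\|_*^2.\qed
\]

\subsubsection{Proof of Lemma \ref{table}}

Let $H(j):=\sum_{i=1}^j1/i$, with $H(0)=0$. The proof replaces $J_e$ by $\lambda H(J_e)$, and then treats each basic move separately.

\medskip\noindent\textbf{Step 1: the cost of the replacement.} Let $\gamma_{\rm E}$ be Euler's constant, and put
\[
\varrho(j):=j-\lambda-\lambda(H(j)-\gamma_{\rm E}-\log\lambda).
\]
Since $\sum_e\Theta_e=0$,
\begin{equation}\label{replacement}
\sum_e\Theta_eJ_e=\lambda\sum_e\Theta_eH(J_e)+\sum_e\Theta_e\varrho(J_e).
\end{equation}
We have $|H(j)-\gamma_{\rm E}-\log(j+1)|\le1/(j+1)$, and $0\le z-1-\log z\le(z-1)^2/z$ for $z>0$. Taking $z=(j+1)/\lambda$ gives
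\[
|\varrho(j)|\le1+\frac{(j+1-\lambda)^2+\lambda}{j+1}.
\]
The variable $J_e$ is binomial with mean $\lambda\ge1$. So $\|J_e+1-\lambda\|_{\mathbb L^8}^2\le C\lambda$, and
\[
\E((J_e+1)^{-4})\le24\,\E\left(\frac1{(J_e+1)\cdots(J_e+4)}\right)\le\frac{24}{\lambda^4}.
\]
By H\"older's inequality, $\E(\varrho(J_e)^2)\le C$. The $J_e$ are exchangeable and $\sum_e\Theta_e=0$. Hence, for any two distinct $e',e''\in E$,
\[
\E\Big[\Big(\sum_e\Theta_e\varrho(J_e)\Big)^2\Big]=\big[\E(\varrho(J_{e'})^2)-\E(\varrho(J_{e'})\varrho(J_{e''}))\big]\sum_e\Theta_e^2\le C\sum_e\Theta_e^2.
\]

\medskip\noindent\textbf{Step 2: one basic move.} Denote the four entries of $J$ involved in a basic move by $J_{11},J_{12},J_{21},J_{22}$, and put
\[
\Xi:=H(J_{11})+H(J_{22})-H(J_{12})-H(J_{21}).
\]
By (\ref{replacement}) and linearity, it suffices to show that
\begin{equation}\label{goal}
\lambda\|\E(\Xi|\mathcal M)\|_{\mathbb L^2}\le Ce^{-c\lambda}.
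\end{equation}
Let $r:=J_{11}+J_{12}$, $s:=J_{21}+J_{22}$ and $k:=J_{11}+J_{21}$. Let $\mathcal M'$ be generated by $r,s,k$ and all the other entries of $J$. It contains $\mathcal M$, and
\[
\mathbb P(J_{11}=i|\mathcal M')=\binom ri\binom s{k-i}\Big/\binom{r+s}k.
\]
Extend the binomial coefficients to the entire functions
\[
B_r(t):=\frac{r!}{\Gamma(t+1)\Gamma(r-t+1)}.
\]
They satisfy Pascal's rule $B_{r+1}(t)=B_r(t)+B_r(t-1)$ for every $t$. Iterating it in two ways and differentiating at $t=k$,
\begin{equation}\label{pascal}
\sum_{i=0}^s\binom siB_r'(k-i)=B_{r+s}'(k)=\sum_{i=0}^r\binom riB_s'(k-i).
\end{equation}
For an integer $i\in[0,r]$, $B_r'(i)=\binom ri(H(r-i)-H(i))$. For an integer $i\ge1$,
\[
|B_r'(-i)|=|B_r'(r+i)|=\frac{(i-1)!\,r!}{(r+i)!}\le1.
\]
So the left-hand side of (\ref{pascal}) is within $2^s$ of $\binom{r+s}k\E(H(J_{12})-H(J_{11})|\mathcal M')$. Likewise, the right-hand side is within $2^r$ of $\binom{r+s}k\E(H(J_{22})-H(J_{21})|\mathcal M')$. Consequently,
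\begin{equation}\label{harmonic}
|\E(\Xi|\mathcal M')|\le(2^r+2^s)\Big/\binom{r+s}k.
\end{equation}

Each of $r$, $s$, $k$ and $r+s-k$ is binomial with mean $2\lambda$. Let $\Omega\in\mathcal M'$ be the event that all four lie in $[1.8\lambda,2.2\lambda]$. By Chernoff's inequality, $\mathbb P(\Omega^c)\le8e^{-c\lambda}$. On $\Omega$, with $l:=k\wedge(r+s-k)$,
\[
\binom{r+s}k\ge\binom{2l}l\ge\frac{4^l}{2l+1}\ge\frac{2^{3.6\lambda}}{6\lambda}.
\]
There, (\ref{harmonic}) is at most $12\lambda2^{-1.4\lambda}$. On $\Omega^c$, we use $H(j)\le j$ and H\"older's inequality:
\[
\|\E(\Xi|\mathcal M')\one_{\Omega^c}\|_{\mathbb L^2}\le\|\Xi\|_{\mathbb L^4}\mathbb P(\Omega^c)^{1/4}\le C\lambda e^{-c\lambda}.
\]
Conditioning on $\mathcal M$ and decreasing $c$ gives (\ref{goal}). \qed

\subsection{Proof of Corollary \ref{film}}

In both models the uniform law is invariant for every value of the parameter. Denote by a dot the derivative in the parameter, and write $\mathbf x_k=(x_k^1,\dots,x_k^N)$. The labeled data have density $\prod_{k,i}p(x_k^i,x_{k+1}^i)$. Its average over independent permutations of the $n+1$ vectors $\mathbf x_k$ is
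\[
\prod_{k=0}^{n-1}P(\mathbf x_k,\mathbf x_{k+1}),\qquad P(\mathbf x,\mathbf y):=\frac1{N!}\sum_{\pi\in\mathfrak S_N}\prod_{i=1}^Np(x^i,y^{\pi(i)}).
\]
The conditional expectation of the labeled score given the snapshots is the logarithmic derivative of this average. So it equals $\sum_k(\dot P/P)(\mathbf X_k,\mathbf X_{k+1})$, where $\mathbf X_k:=(X_{t_k}^i)_i$. The function $\dot P/P$ is symmetric in $\mathbf y$, and $\int\dot P(\mathbf x,\mathbf y)d\mathbf y=0$. Hence the terms of this sum are martingale differences. By stationarity, the Fisher information is $n\mathcal I(\dot p)^2$.

Let us check Assumption \ref{ass_q} for a multiple of $\dot p$. Condition (2) holds because both marginals of $p$ remain uniform. For the drift $b+\theta h$, the mean displacement of the lifted process over one step is $n^{-1}\int_{\T^d}(b+\theta h)$. It does not depend on $\theta$, which gives condition (3). By Lemma \ref{heat}, condition (1) holds after division by $C\|h\|_\infty n^{-1/2}$. So, by Theorem \ref{information}, $I_{b,\sigma}(h)\le C\overline N\|h\|_\infty^2$.

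In the second model the mean displacement is zero, and
\[
\partial_\sigma\widetilde p_{1/n}^{\,0,\sigma}(x,y)=\frac1\sigma\left(\frac{|y-x|^2}{\eps^2}-d\right)\widetilde p_{1/n}^{\,0,\sigma}(x,y).
\]
Condition (1) holds after division by a constant, so $I(\sigma)\le Cn\overline N$. \qed

\subsection{Proof of Theorem \ref{lower}}

We use van Trees' argument (see Gill and Levit \cite{GL}). Fix a smooth function $\eta\ne0$ with compact support in $(0,1)^d$, and let $V:=(\partial_2\eta,-\partial_1\eta,0,\dots,0)$. With $M:=\lceil\overline N^{1/(2\beta+d)}\rceil$, define on $[0,1)^d$
\[
h_j(x):=c_2M^{-\beta}V(Mx-j)\ ;\quad j\in\{0,\dots,M-1\}^d.
\]
These fields are divergence-free, have mean zero and have disjoint supports. For a small enough constant $c_2>0$, $b_\theta:=\sum_j\theta_jh_j$ belongs to $\mathcal D$ for every $\theta\in[-1,1]^{M^d}$.

The map $h\mapsto I_{b_\theta,\sigma}(h)$ is a quadratic form. Average it over independent uniform signs $\varsigma_j$, and apply Corollary \ref{film}:
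\begin{equation}\label{trace}
\sum_jI_{b_\theta,\sigma}(h_j)=\E_\varsigma\Big[I_{b_\theta,\sigma}\Big(\sum_j\varsigma_jh_j\Big)\Big]\le C\overline NM^{-2\beta}\le CM^d.
\end{equation}
Given an estimator $\widetilde b$, let $\widetilde\theta_j$ be the point of $[-1,1]$ closest to $\langle\widetilde b,h_j\rangle/\|h_j\|_2^2$. By Bessel's inequality,
\begin{equation}\label{bessel}
\|\widetilde b-b_\theta\|_2^2\ge cM^{-2\beta-d}|\widetilde\theta-\theta|^2.
\end{equation}
Draw $\theta$ with density $\varpi(\theta):=\prod_j\cos^2(\pi\theta_j/2)$. Let $S_j$ be the labeled score for $\theta_j$, and let $\overline S_j$ be its conditional expectation given $\theta$ and the snapshots. By Lemma \ref{heat}, the labeled likelihood is positive and continuously differentiable in $\theta$, with bounded derivatives. Since $\varpi$ vanishes on the boundary, an integration by parts in $\theta_j$ gives
\[
1=\E[(\widetilde\theta_j-\theta_j)(S_j+\partial_j\log\varpi)]=\E[(\widetilde\theta_j-\theta_j)(\overline S_j+\partial_j\log\varpi)].
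\]
Here $\E(\overline S_j|\theta)=0$ and $\E[(\partial_j\log\varpi)^2]=\pi^2$. Sum over $j$, then use the Cauchy-Schwarz inequality and (\ref{trace}):
\[
M^{2d}\le\E(|\widetilde\theta-\theta|^2)\Big(\sum_j\E(\overline S_j^2)+\pi^2M^d\Big)\le CM^d\,\E(|\widetilde\theta-\theta|^2).
\]
By (\ref{bessel}), the average risk of $\widetilde b$ is at least $cM^{-2\beta}$. This proves the first bound.

For the second one, apply the same argument to the single parameter $\sigma$, with $b=0$ and the squared cosine density rescaled to $[\sigma_0,\sigma_1]$. By Corollary \ref{film}, the average risk of any estimator is at least $1/(Cn\overline N+C)$. \qed

\end{document}
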